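\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Irrationality of $q$-continued fractions]{Irrationality of $q$-continued fractions of Rogers--Ramanujan type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11J72; Secondary 11J70, 33D15, 39A13}

\begin{abstract}
Let $1/q$ be an integer other than $0,\pm1$. We consider continued fractions with partial numerators $a(q^n\xi)$ and partial denominators $b(q^n\xi)$, where $\xi\neq0$ is rational, $a$ and $b$ are rational polynomials of degrees at most $2d$ and $d$, $b(0)\ne0$, and $a$ has a zero of order $\nu\geq1$ at the origin. The convergents prove irrationality when $d<\nu$. We settle the irrationality question in the whole range $d\le\nu+\frac12+\sqrt{2\nu+1/4}$, and in particular whenever $d\le3$. The value is irrational, and is not a Liouville number, unless the fraction terminates or represents a rational function. This follows from a linear independence theorem for arbitrary $q$-difference systems of rank two. We also show that the latter theorem is false without some restriction on the degrees.
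\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The arithmetic study of the Rogers--Ramanujan continued fraction
\[
1+\cfrac{x}{1+\cfrac{qx}{1+\cfrac{q^2x}{1+\cdots}}}
\]
goes back to Bundschuh \cite{bundschuh} and Osgood \cite{osgood}. For special values of $x$, this fraction and some of its relatives are modular, and their values are then known to be transcendental \cite{dnns}. For a general $q$-continued fraction, even irrationality is an open problem. In all that follows, $p$ is an integer with $|p|\ge2$, and
\[
q:=1/p,\qquad (z;q)_n:=(1-z)(1-zq)\cdots(1-zq^{n-1}).
\]

Let $a,b\in\Q[x]$, and let $d,\nu$ be positive integers such that
\begin{equation}\label{ab}
\deg a\le 2d,\qquad \deg b\le d,\qquad \operatorname{ord}_{x=0}a=\nu,\qquad b(0)\ne0 .
\end{equation}
We call
\begin{equation}\label{cf}
\K(x):=b(x)+\cfrac{a(x)}{b(qx)+\cfrac{a(qx)}{b(q^2x)+\cdots}}
\end{equation}
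a continued fraction of \emph{Rogers--Ramanujan type}. It defines a meromorphic function of $x$. There are two evident reasons why its value at a rational point $\xi\neq0$ may be rational: the fraction may terminate, or $\K(x)$ may be a rational function. The problem is to decide whether there are others.

The $n$th convergent of $\K(\xi)$ has an error of size $|p|^{-\nu n^2/2+O(n)}$ and a denominator of size at most $|p|^{dn^2/2+O(n)}$. So the problem is easy for $d<\nu$. Much work has been done in this range and on its boundary, both for continued fractions and for the closely related $q$-hypergeometric series; see, for instance, \cite{akv}, \cite{bezivin88}, \cite{duverney96}, \cite{mm}. For $d>\nu$ the convergents are in general too weak, and the results known to us are of two kinds. Some concern special hypergeometric families for which better approximations can be written down, as in the papers of Zudilin \cite{zudilin} and of Koizumi and Yokoi \cite{ky}. Others, such as Duverney's theorem on first order equations \cite{duverney99}, bound the number of exceptional points but do not decide any given point.

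We solve the problem for all polynomials $a$ and $b$ in the range
\begin{equation}\label{range}
d\le \nu+\tfrac12+\sqrt{2\nu+\tfrac14}.
\end{equation}
For $d>\nu$, this says that $\binom{d-\nu}{2}\le\nu$. For $\nu=1,2,3,4,5,6$, the largest admissible values of $d$ are $3,4,6,7,8,10$.

\begin{theorem}\label{thmcf}
Assume \eqref{ab} and \eqref{range}, and suppose that $\K(x)$ is not a rational function. Let $\xi$ be a nonzero rational number with $a(q^j\xi)\ne0$ for all $j\ge0$. Then $\K(\xi)$ converges to an irrational number, which is not a Liouville number.
\end{theorem}

In particular, the theorem applies to every fraction of Rogers--Ramanujan type with $\deg a\le6$ and $\deg b\le3$. The hypothesis on $\K(x)$ can often be read off from the degrees.

\begin{corollary}\label{corcf}
The function $\K(x)$ is not rational if $\deg a$ is odd and exceeds $2\deg b$, or if $a$ is a monomial and $\deg a\ne\deg b$. Hence, for example, the numbers
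\[
1+\cfrac{q+q^5}{1+\cfrac{q^2+q^{10}}{1+\cfrac{q^3+q^{15}}{1+\cdots}}}
\qquad\text{and}\qquad
1+q^3+\cfrac{q}{1+q^6+\cfrac{q^2}{1+q^9+\cfrac{q^3}{1+q^{12}+\cdots}}}
\]
are irrational.
\end{corollary}

Theorem \ref{thmcf} is a special case of a result on systems. We say that a $2\times2$ matrix $A(x)$ over $\Q[x]$ has \emph{type} $(d,\nu)$, where $d,\nu\geq1$ are integers, if
\begin{gather}
\deg A_{11}\le d,\qquad \deg A_{22}\le d,\qquad \deg (A_{12}A_{21})\le 2d,\label{type1}\\
\tr A(0)=1,\qquad \operatorname{ord}_{x=0}\det A(x)=\nu.\label{type2}
\end{gather}
For such a matrix, the system
\begin{equation}\label{system}
Y(x)=A(x)Y(qx)
\end{equation}
has a nonzero entire solution $Y=(Y_1,Y_2)^T$ with rational Taylor coefficients, unique up to a constant factor (see Lemma \ref{lemY}).

\begin{theorem}\label{thmsys}
Let $A$ have type $(d,\nu)$, where \eqref{range} holds. Suppose that $Y_1$ and $Y_2$ are linearly independent over $\Q(x)$. Let $\xi$ be a nonzero rational number with $\det A(q^j\xi)\ne0$ for all $j\ge0$. Then $Y_1(\xi)$ and $Y_2(\xi)$ are linearly independent over $\Q$. Moreover, there is a constant $C=C(A,p,\xi)$ such that
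\begin{equation}\label{measure}
\left|\frac{Y_1(\xi)}{Y_2(\xi)}-\frac rs\right|>s^{-C}\qquad\text{for all } r,s\in\Z,\ s\ge2 .
\end{equation}
\end{theorem}

The system is allowed to be reducible, and triangular matrices give a statement about series.

\begin{corollary}\label{corser}
Let $\nu\ge1$ be an integer, and let $u,v,c\in\Q[x]$ satisfy $u(0)\ne0$, $v(0)=1$ and
\[
\max(\deg u,\ \deg v-\nu)\le \tfrac12+\sqrt{2\nu+\tfrac14}.
\]
If
\[
\Phi(x):=\sum_{n=0}^{\infty}q^{\nu n(n-1)/2}x^{\nu n}c(q^nx)\prod_{k=0}^{n-1}\frac{u(q^kx)}{v(q^kx)}
\]
is not a rational function, then $\Phi(\xi)$ is irrational for every nonzero rational $\xi$ such that $u(q^j\xi)v(q^j\xi)\ne0$ for all $j\ge0$.
\end{corollary}

The case $\nu=1$, $\deg u=1$, $\deg v=2$ contains the series
\[
\sum_{n=0}^{\infty}\frac{(q;q)_n\,q^{n(n-1)/2}(-z)^n}{(q\alpha;q)_n(q\beta;q)_n},
\]
which Zudilin \cite{zudilin} gives as an example beyond the reach of the methods of \cite{akv} and \cite{bezivin88}.

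By analogy with the Siegel--Shidlovskii theorem, one might expect Theorem \ref{thmsys} to hold for all $d$ and $\nu$. It does not.

\begin{theorem}\label{thmex}
For every $p$ there is a matrix $A$ of type $(24,8)$ such that $Y_1$ and $Y_2$ are linearly independent over $\Q(x)$, $\det A(q^j)\ne0$ for all $j\ge0$, and yet $Y_1(1)=0$.
\end{theorem}

The proof of Theorem \ref{thmsys} uses an interpolation determinant in the sense of Laurent \cite{laurent}, together with a $q$-version of the argument in Shidlovskii's lemma. Determinants were brought into the arithmetic of $q$-series by B\'ezivin \cite{bezivin98}. His method was developed in \cite{krvz}, where cyclotomic factors are extracted, and in \cite{zudilin}. Determinants also underlie Fauzan's recent work on $\zeta(5)$ \cite{fauzan}. The determinant used here combines the values of $Y$ at $\xi,q\xi,q^2\xi,\dots$ with its Taylor coefficients at $0$. The coefficients of $Y$ itself have large denominators. After division by a suitable scalar series, however, the $m$th coefficient has a denominator of size only $|p|^{m^2/(2\nu)+O(m)}$. We can therefore afford about $\sqrt{2\nu}$ Taylor coefficients for each value, and this produces the square root in \eqref{range}.

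Section \ref{prelim} contains the standard tools and the basic properties of \eqref{system}. In Section \ref{det} we define the determinant and show that it is nonzero. A lower bound for it is proved in Section \ref{lower}. An upper bound is proved in Section \ref{upper}, where Theorem \ref{thmsys} is deduced. The remaining results are proved in Section \ref{appl}.

\section{Preliminaries}\label{prelim}

We write $\Log$ for the logarithm to the base $|p|$, $\|\cdot\|$ for the maximum norm, and $t_+$ for $\max(t,0)$. Implied constants depend only on $A$, $Y$, $d$, $p$ and $\xi$.

If $R$ is entire and $z_0,\dots,z_m$ are complex numbers, not necessarily distinct, then the divided difference of $R$ is
\begin{equation}\label{divdiff}
R[z_0,\dots,z_m]=\frac1{2\pi i}\oint\frac{R(z)\,dz}{(z-z_0)\cdots(z-z_m)},
\end{equation}
where the contour encloses all the $z_k$.

For a finite set $J$ of nonnegative integers, put
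\[
V(J):=\prod_{i,j\in J,\ i<j}(p^j-p^i).
\]
An alternating polynomial with integer coefficients is divisible by the Vandermonde polynomial. Hence, for any set $K$ of $|J|$ nonnegative integers,
\begin{equation}\label{schur}
V(J)\ \text{ divides }\ \det(p^{jk})_{j\in J,\,k\in K}.
\end{equation}

If $r$ objects are placed in $g$ boxes, then the number of pairs that share a box is least when the boxes are filled as evenly as possible. It is therefore at least
\begin{equation}\label{pairs}
\pi_g(r):=\sum_{s=0}^{r-1}\left\lfloor \frac sg\right\rfloor .
\end{equation}

Now let $A$ have type $(d,\nu)$. By \eqref{type2}, $A(0)$ is an idempotent with eigenvalues $1$ and $0$. By \eqref{type1}, there is an integer $w$ with
\begin{equation}\label{w}
\deg A_{12}\le d+w,\qquad \deg A_{21}\le d-w .
\end{equation}
After interchanging the two coordinates if necessary, we may assume that $w\ge0$. Put $H(x):=\diag(1,x^w)$. Then the entries of both
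\begin{equation}\label{twist}
H(x)A(x)H(qx)^{-1}\qquad\text{and}\qquad H(qx)\adj A(x)\,H(x)^{-1}
\end{equation}
are Laurent polynomials in which no exponent exceeds $d$.

\begin{lemma}\label{lemY}
Up to a constant factor, \eqref{system} has exactly one nonzero solution $Y$ in formal power series. It can be chosen with rational coefficients, it is entire, and $Y(0)\ne0$. For $|x|=|p|^t$ with $t\ge1$, we have
\begin{equation}\label{growth}
\|Y(x)\|\le |p|^{dt^2/2+O(t)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $A=\sum_{k=0}^\ell A^{(k)}x^k$ and $Y=\sum_m Y^{(m)}x^m$. Then \eqref{system} reads
\[
(I-q^mA^{(0)})Y^{(m)}=\sum_{k=1}^{\ell}q^{m-k}A^{(k)}Y^{(m-k)} .
\]
For $m=0$, this confines $Y^{(0)}$ to a rational line. For $m\ge1$, it determines $Y^{(m)}$ and gives
\[
\|Y^{(m)}\|\ll |q|^m\max_{1\le k\le \ell}\|Y^{(m-k)}\|.
\]
This proves everything except \eqref{growth}. By \eqref{twist}, the vector $Z:=HY$ satisfies $\|Z(x)\|\ll|x|^d\|Z(qx)\|$ for $|x|\ge1$. Iterate this until the argument enters the unit disc, and use $\|Y(x)\|\le\|Z(x)\|$.
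\end{proof}

\section{An interpolation determinant}\label{det}

In Sections \ref{det}--\ref{upper} we assume the hypotheses of Theorem \ref{thmsys}. Replacing $A(x)$ by $A(\xi x)$, we may take $\xi=1$. For $j\geq 0$, put
\[
G_j:=\adj A(q^{j-1})\cdots\adj A(q)\adj A(1),\qquad D_j:=\prod_{k=0}^{j-1}\det A(q^k).
\]
The matrices $G_j$ are invertible. From \eqref{system} and \eqref{type2},
\begin{equation}\label{GD}
G_jY(1)=D_jY(q^j),\qquad \Log|D_j|=-\frac{\nu j^2}2+O(j).
\end{equation}
Since $Y(q^j)\to Y(0)\neq0$, we have $Y(1)\ne0$. Let $L$ be a common denominator of the coefficients of the second matrix in \eqref{twist}. The value of that matrix at $x=q^k$ becomes integral on multiplication by $Lp^{dk}$. Hence
\begin{equation}\label{integral}
\gamma_jH(q^j)G_j\in M_2(\Z),\qquad\text{where } \gamma_j:=L^jp^{dj(j-1)/2}.
\end{equation}

Let $\lambda$ be the rational row vector with $\lambda A(0)=\lambda$ and $\lambda Y(0)=1$. Put $y(x):=\lambda Y(x)$. This is an entire function with rational Taylor coefficients and $y(0)=1$.

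We now fix the parameters. Let
\[
\mu:=\sqrt{2\nu+\tfrac14}\ \ge\ \tfrac32 .
\]
For a large integer $N$, choose integers $M$ and $n$ with
\begin{equation}\label{params}
\mu N\le M<\mu N+2,\qquad S:=M+N=2n+w+d .
\end{equation}
Since $\mu>1$, we have $M\ge n+w$ once $N$ is large.

Let $\mathcal P$ be the space of row vectors $P=(P_1,P_2)\in\Q[x]^2$ with $\deg P_1<n$ and $\deg P_2<n+w$. It has dimension $S-d$, and we use its basis of monomials $x^k\be_i$, where $\be_1=(1,0)$ and $\be_2=(0,1)$. Given a nonzero column vector $\bh\in\Z^2$, define $S$ linear forms on $\mathcal P$ by
\begin{align}
T_m(P)&:=[x^m]\,\frac{P(x)Y(x)}{y(x)} &&(0\le m<M),\label{T}\\
U_j(P)&:=\gamma_j\,p^{j(n-1)}P(q^j)G_j\bh &&(0\le j<N).\label{U}
\end{align}

\begin{lemma}\label{lemrank}
The forms \eqref{T} and \eqref{U} have no common zero in $\mathcal P$ other than $0$.
\end{lemma}

\begin{proof}
Suppose that $P\ne0$ is a common zero. Let $B(x)$ be the matrix with rows $P(x)A(x)$ and $P(qx)$. By \eqref{type1} and \eqref{w}, the two entries of $PA$ have degrees at most $n+d-1$ and $n+w+d-1$. Hence
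\[
\deg\det B\le 2n+w+d-2=S-2 .
\]
Put $R:=PY$. Then $R(x)=O(x^M)$, and $B(x)Y(qx)=(R(x),R(qx))^T$. Multiplying by $\adj B(x)$ and using $Y(0)\ne0$, we see that $x^M$ divides $\det B$. For $0\le j\le N-2$, we also have
\[
B(q^j)G_{j+1}\bh=\begin{pmatrix}\det A(q^j)\,P(q^j)G_j\bh\\ P(q^{j+1})G_{j+1}\bh\end{pmatrix}=0,
\]
so that $\det B(q^j)=0$. Thus $\det B$ has at least $S-1$ zeros, and it vanishes identically.

Write $P=F P^*$, where $F\in\Q[x]$ and the entries of $P^*$ are coprime. Since $\det B=0$,
\begin{equation}\label{eigen}
P^*(x)A(x)=\tau(x)P^*(qx)
\end{equation}
for some $\tau\in\Q(x)$, and coprimality shows that $\tau$ is a polynomial. By hypothesis, $R^*:=P^*Y$ is not identically zero. Let $k$ be its order at $0$. From \eqref{eigen} we get $R^*(x)=\tau(x)R^*(qx)$, whence $\tau(0)=p^k$. On the other hand $P^*(0)\ne0$, so \eqref{eigen} shows that $\tau(0)$ is an eigenvalue of $A(0)$. Therefore $k=0$. Now $R=FR^*=O(x^M)$ forces $x^M$ to divide $F$. This is impossible, because $\deg F<n+w\le M$.
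\end{proof}

Consider the $S\times(S-d)$ matrix of the forms \eqref{T} and \eqref{U} in the monomial basis. By Lemma \ref{lemrank}, we can delete $d$ of its rows so as to leave a nonsingular matrix. Let $\Delta\ne0$ be the determinant of that matrix. The estimates below are uniform in $\bh$ and in the choice of the deleted rows.

\section{A lower bound for $\Delta$}\label{lower}

\subsection{Denominators of the Taylor coefficients}

\begin{lemma}\label{lemrho}
There are rational numbers $\alpha_i,\beta_i$, a positive integer $L_0$, and a series $\rho(x)=\sum_{m\ge1}\rho_mx^m$ such that
\[
\frac{Y_i(x)}{y(x)}=\alpha_i+\beta_i\rho(x)\quad(i=1,2),\qquad
L_0^m\,p^{\lfloor m^2/(2\nu)\rfloor}\rho_m\in\Z\quad(m\ge1).
\]
\end{lemma}

\begin{proof}
Let $\lambda'\ne0$ be a rational row vector with $\lambda'A(0)=0$. Let $Q$ be the matrix with rows $\lambda$ and $\lambda'$, and put $\widetilde A:=QAQ^{-1}$. Then $\widetilde A(0)=\diag(1,0)$. Put $\rho:=\lambda'Y/y$. We have $\rho(0)=0$ and $Y/y=Q^{-1}(1,\rho)^T$, which gives the first assertion. By \eqref{system},
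\[
\rho(x)=\frac{\widetilde A_{21}+\widetilde A_{22}\,\rho(qx)}{\widetilde A_{11}+\widetilde A_{12}\,\rho(qx)}
=\frac{\widetilde A_{21}}{\widetilde A_{11}}+\det \widetilde A\,\sum_{k=1}^{\infty}\frac{(-\widetilde A_{12})^{k-1}}{\widetilde A_{11}^{\,k+1}}\,\rho(qx)^k .
\]
Choose $L_0$ so that $\widetilde A(L_0x)$ has entries in $\Z[x]$, and put $\sigma(x):=\rho(L_0x)=\sum_m\sigma_mx^m$. Since $\widetilde A_{11}(0)=1$ and $x^\nu$ divides $\det\widetilde A$, we obtain
\[
\sigma(x)=f_0(x)+x^\nu\sum_{k=1}^{\infty}f_k(x)\sigma(qx)^k,\qquad f_k\in\Z[[x]].
\]
Thus $\sigma_m$ is an integer linear combination of $1$ and of products $q^s\sigma_{m_1}\cdots\sigma_{m_k}$ with $s=m_1+\dots+m_k\le m-\nu$. By induction on $m$, such a product is an integer divided by a power of $p$ whose exponent is at most
\[
s+\frac{m_1^2+\dots+m_k^2}{2\nu}\le s+\frac{s^2}{2\nu}\le\frac{(s+\nu)^2}{2\nu}\le\frac{m^2}{2\nu}.\qedhere
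\]
\end{proof}

\begin{lemma}\label{lemT}
All minors formed from the rows \eqref{T} have a common denominator $\Gamma$ with
\[
\Log|\Gamma|\le\frac{M^3}{12\nu}+O(N^2).
\]
\end{lemma}

\begin{proof}
Set $\rho_m:=0$ for $m\le0$. In the rows \eqref{T}, the column belonging to $x^k\be_i$ is $\alpha_i$ times a unit column plus $\beta_i$ times the column $(\rho_{m-k})_m$. Expand a minor by multilinearity. A determinant in which a column $(\rho_{m-k})_m$ occurs twice is zero. So the minor is a signed sum of terms, each of which is a product of at most $M$ factors $\alpha_i$ or $\beta_i$ and of numbers $\rho_{m-k}$ with $m>k$, where the indices $m$ are distinct and the indices $k$ are distinct. For $m>k$,
\[
\frac{(m-k)^2}{2\nu}\le\frac1\nu\left(\Big(m-\frac M2\Big)_+^2+\Big(\frac M2-k\Big)_+^2\right).
\]
Put
\[
\omega:=\frac1\nu\sum_{m=0}^{M-1}\Big(m-\frac M2\Big)_+^2+\frac1\nu\sum_{k\ge0}\Big(\frac M2-k\Big)_+^2=\frac{M^3}{12\nu}+O(N^2).
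\]
By Lemma \ref{lemrho}, we may take $\Gamma=L_1^ML_0^{M^2}p^{\lfloor\omega\rfloor}$, where $L_1$ is a common denominator of the $\alpha_i$ and $\beta_i$.
\end{proof}

\subsection{Common factors of the values}

\begin{lemma}\label{lemU}
All minors formed from at least $N-d$ of the rows \eqref{U} are integer multiples of one integer $\Omega$, which satisfies
\[
\Log|\Omega|=\frac{N^3}{8}+O(N^2).
\]
\end{lemma}

\begin{proof}
By \eqref{integral}, the vector $(g_{j,1},g_{j,2})^T:=\gamma_jH(q^j)G_j\bh$ is integral. We have
\[
U_j(x^k\be_1)=p^{j(n-1-k)}g_{j,1},\qquad U_j(x^k\be_2)=p^{j(n+w-1-k)}g_{j,2},
\]
and all the exponents are nonnegative. Take the Laplace expansion of a minor along its columns of the first kind. By \eqref{schur}, each term is divisible by a product $V(J)V(J')$, where $J$ and $J'$ are disjoint sets of nonnegative integers with $|J|+|J'|\ge N':=N-d$.

Regard $V(J)V(J')$ as a polynomial in $p$. It is a power of $p$ times a product of cyclotomic polynomials. Call a pair \emph{pure} if it is contained in $J$ or in $J'$.

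The exponent of $p$ is the sum, over $t\ge1$, of the number of pure pairs with both elements at least $t$. At least $N'-t$ elements of $J\cup J'$ are that large. By \eqref{pairs}, this exponent is at least
\[
\omega':=\sum_{t=1}^{N'}\pi_2(N'-t)=\frac{N^3}{12}+O(N^2).
\]
The exponent of the $h$th cyclotomic polynomial is the number of pure pairs whose elements are congruent modulo $h$. By \eqref{pairs} again, it is at least $\pi_{2h}(N')$. This is exactly the exponent of the same cyclotomic polynomial in
\[
\Omega:=p^{\omega'}\prod_{s=0}^{N'-1}\ \prod_{1\le k\le s/2}(p^k-1).
\]
Hence $\Omega$ divides $V(J)V(J')$. Finally,
\[
\Log|\Omega|=\omega'+\sum_{s<N'}\frac{s^2}{8}+O(N^2)=\frac{N^3}{12}+\frac{N^3}{24}+O(N^2).\qedhere
\]
\end{proof}

Now take the Laplace expansion of $\Delta$ along its rows of the form \eqref{T}. Lemmas \ref{lemT} and \ref{lemU} show that $\Gamma\Delta/\Omega$ is an integer. Since it is nonzero,
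\begin{equation}\label{lowerbound}
\Log|\Delta|\ge\frac{N^3}8-\frac{M^3}{12\nu}+O(N^2).
\end{equation}

\section{An upper bound for $\Delta$}\label{upper}

\subsection{Divided differences}
The determinant is small when $\bh$ is nearly proportional to $Y(1)$.

\begin{lemma}\label{lemupper}
There is a constant $\Lambda>0$ with the following property. If $\kappa$ is a nonzero real number and
\begin{equation}\label{close}
\|\kappa^{-1}\bh-Y(1)\|\le|p|^{-\Lambda N^2},
\end{equation}
then
\begin{equation}\label{upperbound}
\Log|\Delta|\le N\Log|\kappa|+\frac{(d-\nu-1)N^3}{6}-\frac{(M-n)N^2}2-\frac{S^3}{24d}+O(N^2).
\end{equation}
\end{lemma}

\begin{proof}
Restore the $d$ deleted rows, and append the $d$ unit columns that have their entry $1$ in these rows. The resulting $S\times S$ matrix has determinant $\pm\Delta$. We transform its rows in three steps. As before, we write $R=PY$.

First, let $y=\sum_k y_kx^k$, and replace $T_m$ by $\sum_{k\le m}y_kT_{m-k}$. This leaves the determinant unchanged, and the new row is the form $P\mapsto[x^m]R$. Note that the $y_k$ are bounded.

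Secondly, put $\varepsilon:=\kappa^{-1}\bh-Y(1)$. By \eqref{GD},
\[
U_j(P)=\kappa\,\gamma_jD_j\,p^{j(n-1)}\Big(R(q^j)+D_j^{-1}P(q^j)G_j\varepsilon\Big).
\]
For a monomial $P$, the last term in the brackets is at most $|p|^{O(N^2)}\|\varepsilon\|$ in absolute value. We remove the factors in front of the brackets. Their contribution to $\Log|\Delta|$ is
\begin{equation}\label{c1}
N\Log|\kappa|+\frac{(d-\nu)N^3}6+\frac{nN^2}2+O(N^2).
\end{equation}

Thirdly, take the nodes $z_0=\dots=z_{M-1}=0$ and $z_{M+j}=q^j$ for $0\le j<N$. By \eqref{divdiff}, we have $R[z_0,\dots,z_m]=[x^m]R$ for $m<M$, while
\[
R[z_0,\dots,z_{M+j}]=[x^{M-1}]\frac{R(x)}{\prod_{l=0}^j(x-q^l)}
+\sum_{k=0}^{j}\frac{R(q^k)}{q^{kM}\prod_{0\le l\le j,\ l\ne k}(q^k-q^l)} .
\]
So the divided differences are obtained from the numbers $[x^m]R$ and $R(q^j)$ by a lower triangular matrix whose entries are at most $|p|^{O(N^2)}$. Its diagonal entries are $1$ for $m<M$, and have absolute value $|p|^{jM+j^2/2+O(j)}$ for $m=M+j$. We multiply our matrix by this one. Dividing by its determinant contributes
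\begin{equation}\label{c2}
-\frac{MN^2}2-\frac{N^3}6+O(N^2)
\end{equation}
to $\Log|\Delta|$.

Call the final matrix $\mathcal E$. Its entries in the $d$ appended columns are at most $|p|^{O(N^2)}$. Its entry in row $m$ and in the column of $x^k\be_i$ is $(x^kY_i)[z_0,\dots,z_m]$, up to an error of at most $|p|^{O(N^2)}\|\varepsilon\|$. We choose $\Lambda$ so large that \eqref{close} makes this error at most $|p|^{-S^2}$.

In \eqref{divdiff}, integrate over the circle $|z|=|p|^t$ with $t=1+m/(2d)$. On this circle $|z-z_l|\ge|z|/2$ for every $l$. By \eqref{growth} and the inequality $km\le k^2+m^2/4$,
\begin{align*}
\Log\big|(x^kY_i)[z_0,\dots,z_m]\big|&\le\frac{dt^2}2+(k-m)t+O(N)\\
&=\frac{km}{2d}-\frac{3m^2}{8d}+O(N)\le\frac{k^2}{2d}-\frac{m^2}{4d}+O(N).
\end{align*}
By the choice of $\Lambda$, the last bound also holds for the corresponding entry of $\mathcal E$. Each of the $S!$ terms of $\det\mathcal E$ uses every row and every column once. The $d$ appended columns, and the rows matched with them, affect the estimate only by $O(N^2)$. Hence
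\begin{equation}\label{c3}
\Log|\det\mathcal E|\le 2\sum_{k<n}\frac{k^2}{2d}-\sum_{m<S}\frac{m^2}{4d}+O(N^2)=-\frac{S^3}{24d}+O(N^2),
\end{equation}
since $n=S/2+O(1)$. Adding \eqref{c1}, \eqref{c2} and \eqref{c3} gives \eqref{upperbound}.
\end{proof}

\subsection{Proof of Theorem \ref{thmsys}}

Suppose that \eqref{close} holds. By \eqref{params}, we have $M=\mu N+O(1)$ and $n=(1+\mu)N/2+O(1)$. Comparing \eqref{lowerbound} with \eqref{upperbound}, we find that
\begin{equation}\label{kappa}
\Log|\kappa|\ge\frac{\Psi}{24}N^2+O(N),\qquad
\Psi:=6\mu+1+\frac{(1+\mu)^3}{d}-\frac{2\mu^3}{\nu}-4(d-\nu).
\end{equation}
We have $2\nu=\mu^2-\frac14$, and \eqref{range} says that $d-\nu\le\mu+\frac12$. It follows that $2d<(1+\mu)^2$. Therefore
\[
\Psi>6\mu+1+2(1+\mu)-\frac{4\mu^3}{\mu^2-\frac14}-4\mu-2=1-\frac{\mu}{\mu^2-\frac14}\ge\frac14,
\]
where we used $\mu\ge\frac32$ in the last step. So there is an $N_0$, independent of $\bh$ and $\kappa$, such that
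\begin{equation}\label{key}
N\ge N_0\ \text{ and \eqref{close}}\quad\Longrightarrow\quad|\kappa|>|p|^{N^2/100}.
\end{equation}

If $Y_1(1)$ and $Y_2(1)$ were linearly dependent over $\Q$, we would have $\bh=\kappa Y(1)$ for some nonzero $\bh\in\Z^2$ and some real $\kappa$. Then \eqref{close} would hold for every $N$, contradicting \eqref{key}.

To prove \eqref{measure}, take $\bh=(r,s)^T$ and $\kappa=s/Y_2(1)$. Let $N\ge N_0$ be the least integer with $|\kappa|\le|p|^{N^2/100}$, so that $N^2=O(\log s)$. By \eqref{key}, the inequality \eqref{close} fails. This means that
\[
|Y_2(1)|\cdot\left|\frac rs-\frac{Y_1(1)}{Y_2(1)}\right|>|p|^{-\Lambda N^2}\ge s^{-O(1)}.
\]
The same argument applies to $Y_2(1)/Y_1(1)$, so the interchange of coordinates in Section \ref{prelim} is harmless. \qed

\section{Continued fractions and series}\label{appl}

\subsection{Proof of Theorem \ref{thmcf}}
Dividing $b$ by $b(0)$ and $a$ by $b(0)^2$ divides $\K$ by $b(0)$. So we may assume that $b(0)=1$. Then
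\[
A(x):=\begin{pmatrix}b(x)&a(x)\\1&0\end{pmatrix}
\]
has type $(d,\nu)$ and determinant $-a(x)$. We normalize $Y$ by $Y(0)=(1,1)^T$.

Fix $x$, and put $\Pi_n:=A(x)A(qx)\cdots A(q^{n-1}x)$. The $n$th convergent of \eqref{cf} is the quotient of the two entries of $\Pi_n\,(b(q^nx),1)^T$. There is a norm in which the idempotent $A(0)$ has operator norm $1$. Since $A(q^kx)=A(0)+O_x(|q|^k)$, the matrices $\Pi_n$ are bounded. Hence, as $n\to\infty$,
\[
\Pi_n\,(b(q^nx),1)^T=\Pi_n\big(Y(q^nx)+o(1)\big)=Y(x)+o(1).
\]
Thus $\K(x)=Y_1(x)/Y_2(x)$ whenever $Y_2(x)\ne0$. As $\K$ is not rational, $Y_1$ and $Y_2$ are linearly independent over $\Q(x)$. Theorem \ref{thmsys} now shows that $Y_2(\xi)\ne0$, and that $\K(\xi)$ is neither rational nor a Liouville number. \qed

\subsection{Proof of Corollary \ref{corcf}}
Suppose that $\K$ is rational. We have $\K(0)=b(0)\ne0$ and
\begin{equation}\label{riccati}
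\big(\K(x)-b(x)\big)\K(qx)=a(x).
\end{equation}
Let $k$ be the degree of the numerator of $\K$ minus that of its denominator. If $k>\deg b$, then \eqref{riccati} gives $\deg a=2k$. If $k\le\deg b$, it gives $\deg a\le2\deg b$. This proves the first criterion.

Next let $a$ be a monomial, and write $\K=F_1/F_2$ in lowest terms. Then
\[
\frac{F_1(x)}{F_2(x)}=\frac{b(x)F_1(qx)+a(x)F_2(qx)}{F_1(qx)}.
\]
The right side is also in lowest terms, because $F_1(0)\ne0$. Hence $\deg F_1=\deg F_2$, that is, $k=0$. Since $\deg a\ge1$, \eqref{riccati} now forces $\deg a=\deg b$. This proves the second criterion.

The two examples are obtained from Theorem \ref{thmcf} with $\xi=q$, $d=3$ and $\nu=1$, on taking $(a,b)=(x+x^5,1)$ and $(a,b)=(x,1+x^3)$. \qed

\subsection{Proof of Corollary \ref{corser}}
We have $\Phi(x)=c(x)+x^\nu u(x)\Phi(qx)/v(x)$. Put $E(x):=\prod_{k\ge0}v(q^kx)$. Then $Y=(E\Phi,E)^T$ is a power series solution of \eqref{system} for
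\[
A(x)=\begin{pmatrix}x^\nu u(x)&c(x)v(x)\\0&v(x)\end{pmatrix}.
\]
This matrix has type $(d,\nu)$ with $d=\nu+\max(\deg u,\deg v-\nu)$, and its determinant is $x^\nu u(x)v(x)$. Theorem \ref{thmsys} applies. \qed

\subsection{Proof of Theorem \ref{thmex}}
We use the generalized $q$-logarithm of \cite{zudilin},
\[
\ell(s,t):=\sum_{m,k\ge1}q^{mk}s^mt^k\qquad(|s|,|t|<|p|).
\]
Summing first the terms with $k\le i$, and then the remaining terms with $m\le j$, we get
\begin{equation}\label{split}
\ell(s,t)=\sum_{k=1}^{i}\frac{q^kst^k}{1-q^ks}+t^{i+1}\sum_{m=1}^{j}\frac{q^{(i+1)m}s^m}{1-q^mt}+q^{ij}s^jt^i\,\ell(q^is,q^jt).
\end{equation}
Let
\[
\Theta(x):=\ell(x,x^4)-\ell(x^2,x^2).
\]
This function is holomorphic for $|x|<|p|^{1/4}$, and $\Theta(1)=0$. Apply \eqref{split} with $(s,t,i,j)=(x,x^4,1,4)$ and with $(s,t,i,j)=(x^2,x^2,2,2)$. In both cases $q^{ij}s^jt^i=q^4x^8$. Hence
\begin{equation}\label{theta}
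\Theta(x)=r(x)+q^4x^8\,\Theta(qx)
\end{equation}
with $r\in\Q(x)$. The denominators that occur in $r$ are $1-qx$, $1-qx^2$, $1-q^2x^2$, and $1-q^mx^4$ for $1\le m\le4$. Each of them divides $v(x):=(qx^4;q)_4$. With $E(x):=\prod_{k\ge0}v(q^kx)$, the vector $Y=(E\Theta,E)^T$ therefore solves \eqref{system} for the polynomial matrix
\[
A(x)=\begin{pmatrix}q^4x^8v(x)&r(x)v(x)\\0&v(x)\end{pmatrix}.
\]
This matrix has type $(24,8)$, and $\det A(q^j)\ne0$ for all $j\ge0$. Also $Y_1(1)=0$.

It remains to show that $\Theta$ is not rational. Let $x_0^4=p$. Exactly one term of $r$ has a pole at $x_0$, and $r$ is regular at $p^kx_0$ for all $k\ge1$. Since $\Theta$ is regular at $qx_0$, equation \eqref{theta} shows that the meromorphic continuation of $\Theta$ has a pole at $p^kx_0$ for every $k\ge0$. So $\Theta$ has infinitely many poles. \qed

\section{Concluding remarks and open problems}\label{conclude}

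The proof of Theorem \ref{thmsys} needs no hypergeometric structure and no explicit approximations. We do not claim that the range \eqref{range} is best possible, and our argument does not cover the case in which $A(0)$ is invertible. This leaves two problems.

\medskip
\textbf{Problem 1.} Let $d^*(\nu)$ be the supremum of those $d$ for which the linear independence in Theorem \ref{thmsys} holds for all matrices of type $(d,\nu)$. We have shown that $d^*(\nu)\geq\nu+\lfloor\frac12+\sqrt{2\nu+1/4}\rfloor$, and that $12\le d^*(8)\le23$. What is the order of growth of $d^*(\nu)-\nu$?

\medskip
\textbf{Problem 2.} Prove an analogue of Theorem \ref{thmsys} for $d=2$ and $\det A(0)\ne0$. It would apply to the series $\sum_{n\ge1}p^nz^n/((p^n-\alpha)(p^n-\beta))$ proposed in \cite{zudilin}, for arbitrary rational parameters.

\end{document}
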